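# Gravitomagnetism in isolated galaxies: error bounds from the exact field equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linearised general relativity predicts that gravitomagnetism alters the forces in a galaxy by about one part in $10^6$. It has been objected that the exact equations may have further solutions, with equally weak sources, that linearisation misses. We prove that no such solution exists for an isolated galaxy with an everywhere timelike Killing field. We assume no spatial symmetry, equation of state or closeness to flat spacetime. All smallness conditions are placed on the source. They force space to be $\mathbb R^3$ with a nearly flat metric, and the exact fields to obey the Coulomb and Biot–Savart laws at every point, with explicit error bounds. For illustrative parameters of a large spiral, the linear force law holds to $6\times10^{-15}\,\mathrm{m\,s^{-2}}$, four orders of magnitude below the accelerations attributed to dark matter. Neither rotation curves nor vertical support can therefore be changed appreciably by non-linear effects or source-free gravitomagnetic fields.

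## I. Introduction

Stars and gas in the outer parts of galaxies move faster than Newtonian gravity allows for the visible matter, and the excess is normally ascribed to dark matter. Several authors have instead sought its origin in general relativity (GR), through gravitational self-interaction [1], non-linear solutions for rotating dust [2,3], or gravitomagnetism [4,5].

Lasenby, Hobson and Barker [6] examined the last proposal for an axisymmetric, pressureless galaxy in linearised GR. They found the gravitomagnetic force to be $O(10^{-6})$ of the Newtonian one, too small either to flatten a rotation curve or to support the galaxy vertically. They traced the contrary claims to inadmissible homogeneous solutions of the linear equations. Refs. [7,8] reach similar conclusions. These analyses all begin by discarding the non-linear terms, and that step has since been contested [9–12]. The objection needs an answer, because the square of the gravitomagnetic field enters the exact Poisson equation. In the model of [3] it cancels the density completely.

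Existing exact results do not close this gap. Costa and Natário [13] show that the non-linear terms in the Poisson equation have a repulsive sign, but they constrain the gravitomagnetic field by appeal to lensing observations. Anderson [14] proved that complete, chronological, stationary vacuum spacetimes are flat. Chen [15] bounded the fields by $C/L$, with $C$ universal, inside a ball of radius $L$ on which the spacetime Ricci tensor is at most $L^{-2}$. In a galaxy this still permits a gravitomagnetic field of order $\sqrt{G\rho}$, which is the size that the proposals require. Implicit-function arguments [16,17] construct solutions near the Newtonian ones, but do not exclude others.

Here we show that weakness of the field follows from weakness of the source, and we bound the error of the linear theory pointwise. Sections II and III set out the exact equations. Section IV states the hypotheses and the result, which is proved in Section V. Section VI applies it to rotation curves, vertical support and homogeneous solutions, and Section VII concludes.

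## II. Stationary general relativity

We set $G=c=1$ and take the cosmological constant to vanish. Consider a smooth spacetime $\mathbb R\times\Sigma$ with metric
$$
ds^2=-e^{2U}(dt-A_i\,dx^i)^2+e^{-2U}h_{ij}\,dx^idx^j ,\tag{1}
$$
where $U$, $A$ and the Riemannian metric $h$ are independent of $t$. Norms, distances, volumes and the operators $\nabla$, $\Delta$, div and curl refer to $h$. The norm of a tensor is the root sum of squares of its orthonormal components.

Let the static observers measure an energy density $\rho$, momentum density $j$ and stress $S$. Reading their orthonormal components in the corresponding orthonormal frame of $h$, define
$$
\sigma=e^{-2U}(\rho+\operatorname{tr}S),\qquad J=e^{-2U}j,\qquad \Theta=e^{-2U}\big(S-(\operatorname{tr}S)\,h\big).\tag{2}
$$
Thus $\sigma\,dV$ is the Tolman mass element.

We call the galaxy *isolated* if the matter has compact support, of any size, and $\Sigma$ is connected, oriented, without boundary, and the union of a compact set and one end. On the end we require coordinates $y^i$ in which
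$$
h_{ij}-\delta_{ij}=O(|y|^{-2}),\qquad U=O(|y|^{-1}),\qquad A=O(|y|^{-2}),\tag{3}
$$
each derivative gaining one power of $|y|^{-1}$. This is the standard fall-off outside a bounded stationary source [18]. The constants implicit in (3) will not enter our bounds, and the topology of the compact set is arbitrary.

We use one standard fact about such manifolds [19]. If $q=O(|y|^{-3})$, then $\Delta f=q$ has a unique decaying solution, and $f=O(|y|^{-1+\kappa})$ for every $\kappa>0$, with corresponding decay of derivatives. A shift of $t$ therefore arranges $\operatorname{div}A=0$, with $A=O(|y|^{-2+\kappa})$. There are also harmonic functions $x^i=y^i+O(|y|^{-1+\kappa})$, which we take to be positively oriented at infinity.

## III. Exact gravitoelectromagnetism

Define
$$
E=-\nabla U,\qquad B=\tfrac12e^{2U}\operatorname{curl}A ,
$$
so that $2B$ reduces to the gravitomagnetic field of [6] in the linear limit. Einstein's equations for (1) are exactly [13,20]
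$$
\begin{aligned}
\operatorname{div}E&=-4\pi\sigma+2|B|^2, & \operatorname{curl}E&=0,\\
\operatorname{div}B&=-2E\cdot B, & \operatorname{curl}B&=-8\pi J+2E\times B,
\end{aligned}\tag{4}
$$
together with the following equation for the Ricci tensor of $h$:
$$
\operatorname{Ric}=2E\otimes E+2B\otimes B+8\pi\Theta .\tag{5}
$$
The last of equations (4) may also be written as
$$
\operatorname{curl}(e^{4U}\operatorname{curl}A)=-16\pi e^{2U}J.\tag{6}
$$
The important feature of (5) is that the fields, however strong, contribute only non-negative Ricci curvature. Any negative part comes from the stresses.

A freely falling particle conserves $\mathcal E=e^{2U}(\dot t-A\cdot\dot x)$, where dots denote proper-time derivatives. Its spatial Euler–Lagrange equation is
$$
\nabla_{\dot x}(e^{-2U}\dot x)=e^{-2U}(\mathcal E^2+|\dot x|^2)E+\mathcal E\,\dot x\times\operatorname{curl}A .
$$
The vector $\boldsymbol v=\dot x/\mathcal E$ has length $v$ equal to the speed measured by the static observers. In terms of the parameter $d\lambda=e^{4U}(dt-A\cdot dx)$, we obtain
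$$
\frac{dx}{d\lambda}=e^{-2U}\boldsymbol v,\qquad 
e^{4U}\frac{\nabla}{d\lambda}\frac{dx}{d\lambda}=(1+v^2)E+2\boldsymbol v\times B .\tag{7}
$$

## IV. Modelling an isolated galaxy

We describe the source by a speed $\beta>0$, a length $\ell>0$, and a non-zero, continuous, compactly supported envelope density $\mu$ such that
$$
\begin{aligned}
|\sigma|,\ \ \ell|\nabla\sigma|&\le\mu,\\
|J|,\ \ e^{2U}|J|,\ \ \ell|\operatorname{curl}J|&\le\beta\mu,\\
|\Theta|,\ \ \ell|\nabla\Theta|&\le\beta^2\mu .
\end{aligned}\tag{8}
$$
Physically, $\beta$ bounds the streaming and random speeds, and $\ell$ is the scale on which the smoothed matter varies. Let $r$ denote the distance from a point $p$. The mass $M$, column density $N$ and potential depth $\epsilon$ of the envelope are given by
$$
M=\int\mu\,dV,\qquad N=\sup\int\mu\,ds,\qquad \epsilon\ge\sup_p\int\frac{\mu}{r}\,dV ,\tag{9}
$$
where the first supremum is over minimising geodesics. We assume
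$$
NM\le\epsilon\le\beta^2\le10^{-4},\qquad M\le\ell ,\tag{10}
$$
and abbreviate
$$
\eta=\beta^2\epsilon,\qquad a=\epsilon/\ell .
$$
Note that $\epsilon^2\le\eta\le\beta^4\le10^{-8}$. The metric enters (8)–(10) only as the means of measuring the source. No bound on $U$, $A$ or the curvature is assumed.

**Theorem.** *For any isolated solution satisfying (8)–(10), the harmonic functions $x^i$ form a global chart $\Sigma\to\mathbb R^3$, in which*
$$
|h^{ij}-\delta^{ij}|\le9\eta,\qquad |U|\le1.01\,\epsilon,\qquad |A|\le4.01\,\beta\epsilon .\tag{11}
$$
*Define the potentials of the linear theory by*
$$
\Phi(x)=-\int\frac{\sigma(x')}{|x-x'|}\,d^3x',\qquad \mathcal A_k(x)=-4\int\frac{J_k(x')}{|x-x'|}\,d^3x',
$$
*and let $\partial$ be the flat gradient. Then, at every point,*
$$
|U-\Phi|\le50\,\eta\epsilon,\qquad |E+\partial\Phi|\le100\,\eta a,\qquad |2B-\partial\times\mathcal A|\le60\,\beta\epsilon a .\tag{12}
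$$
*Every freely falling particle with $v\le\beta$ satisfies*
$$
\left|e^{4U}\frac{d^2x}{d\lambda^2}+(1+v^2)\,\partial\Phi-\boldsymbol v\times(\partial\times\mathcal A)\right|\le200\,\beta^4a .\tag{13}
$$
*In (12) and (13), contravariant components are treated as Euclidean vectors.*

## V. Bounds on the exact solution

A direct estimate of (4) gives inequalities that are quadratic in the fields, and so leaves room for a strong-field branch. We avoid this by ordering the estimates so that each unknown first appears linearly, with a coefficient already known to be small.

### A. The Green function

By (5) and (8), $\operatorname{Ric}\ge-Kh$ with $K=8\pi\beta^2\mu$. We first refine the Bishop–Gromov argument to show that $1/(4\pi r)$ is almost the Green function of $h$.

In geodesic polar coordinates $(r,n)$ about $p$, write $dV=r^2w^2\,dr\,dn$ up to the cut distance $c(n)$, and set $w=0$ beyond it. Then $w(0)=1$. The Riccati inequality for the expansion of the radial geodesics gives $(rw)''\le\tfrac12Krw$, or equivalently $(r^2w')'\le\tfrac12Kr^2w$. Hence
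$$
w'(r)\le\frac1{2r^2}\int_0^rKs^2w\,ds .
$$
With $m=\tfrac12\int_0^cKsw\,ds$, integration gives $w(r)\le w(s)+m$ for $s\le r<c$. The total increase $I(n)$ of $w^2$ along a ray therefore obeys
$$
\begin{aligned}
I&\le\int_0^cKs^2w(s)\int_s^c\frac{w(r)}{r^2}\,dr\,ds\ \le\ \int_0^cKsw^2\,ds+2m^2\\
&\le\int_0^cKsw^2\,ds+\frac12\int_0^cK\,ds\int_0^cKs^2w^2\,ds ,
\end{aligned}
$$
where the last step is the Cauchy–Schwarz inequality. Averaging over directions,
$$
\frac1{4\pi}\int I\,dn\le\delta:=2\beta^2\epsilon+8\pi\beta^4NM .\tag{14}
$$
No smallness has been used so far. Under (10), $\delta\le2.01\eta$.

One consequence is that $\int w^2\,dn\le4\pi(1+\delta)$ at every radius. For $q\ge0$ and $b>0$, the inequality $1/r\le1/b+(1/r-1/b)_+$ then gives
$$
\int\frac qr\,dV\le\frac1b\int q\,dV+\frac{2\pi}3(1+\delta)\,b^2\sup q .
$$
Minimising over $b$,
$$
\int\frac qr\,dV\le2.42\,(1+\delta)^{1/3}(\sup q)^{1/3}\Big(\int q\,dV\Big)^{2/3}.\tag{15}
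$$

Next, $w^2$ has bounded variation on each ray, and so has a limit as $r\to\infty$. By (3), the volumes of large balls are asymptotically Euclidean. Dominated convergence shows that this limit has angular mean $1$. The mean total *decrease* of $w^2$, including its jump at the cut locus, thus equals its mean total increase, and is at most $\delta$.

Let $\mathcal G=(-\Delta)^{-1}$, with decay at infinity, and let $f=\mathcal Gq$ for compactly supported $q$. Since $r$ is Lipschitz, we may integrate by parts on $\Sigma$ and then along each ray:
$$
\int\frac qr\,dV=-\int dn\int w^2\,\partial_rf\,dr=4\pi f(p)+\int dn\int f\,d(w^2).
$$
The measure in the last term has positive and negative parts of equal mass, at most $4\pi\delta$. Therefore
$$
\left|\mathcal Gq(p)-\frac1{4\pi}\int\frac qr\,dV\right|\le\delta\,(\sup\mathcal Gq-\inf\mathcal Gq).\tag{16}
$$

We shall use the norms
$$
\|V\|=\sup|V|,\qquad \|V\|_2^2=\int|V|^2dV,\qquad [q]=\sup\mathcal G|q|,\qquad \langle V\rangle=\big[\,|V|^2\big]^{1/2}.
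$$
They satisfy $[\,|V||W|\,]\le\langle V\rangle\langle W\rangle$. The quantity $[q]$ is the elliptic Kato constant of [21,22]. For $q\ge0$, (16) gives
$$
4\pi(1-\delta)[q]\le\sup_p\int\frac qr\,dV,
$$
and monotone convergence removes the restriction on the support. Combining this with (9) and (15),
$$
[4\pi\mu]\le1.0001\,\epsilon,\qquad [K]\le2.001\,\eta,\qquad \langle V\rangle^2\le\tfrac15\big(\|V\|\,\|V\|_2^2\big)^{2/3}.\tag{17}
$$

Two standard inequalities complete the preparation. First, let $D$ be a metric connection and let $V$ vanish at infinity. Then
$$
\operatorname{Re}(\bar V\cdot D^2V)\ge-q|V|\quad\Longrightarrow\quad \|V\|\le[q],\quad\langle DV\rangle\le[q],\tag{18}
$$
for any $q\ge0$ that is $O(|y|^{-3})$. Indeed, Kato's inequality gives $\Delta|V|\ge-q$, so $|V|\le\mathcal Gq$ by the maximum principle. The same principle applied to $\tfrac12\Delta|V|^2\ge|DV|^2-q|V|$ gives $\mathcal G|DV|^2\le\|V\|[q]$. In every use of (18) below, the decay of $q$, and hence the finiteness of $[q]$, follows from Section II.

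Second, for compactly supported $q\ge0$ and $V=O(|y|^{-1})$,
$$
\int q|V|^2dV\le[q]\,\|\nabla V\|_2^2 .\tag{19}
$$
This follows by expanding $\int\big|\nabla|V|-|V|\nabla\ln\mathcal Gq\big|^2dV\ge0$ and integrating by parts.

### B. The gravitoelectric and gravitomagnetic fields

Following Perjés [23], introduce $F=E+iB$ and the metric connection $D=\nabla+2iB$. Equations (4) become
$$
D\cdot F=-4\pi\sigma,\qquad D\times F=-8\pi iJ .
$$
Commuting derivatives gives
$$
D^2F=D(D\cdot F)-D\times(D\times F)+\operatorname{Ric}(F)+2i(\operatorname{curl}B)\times F .
$$
Using $F\times\bar F=-2iE\times B$ and (4), we find
$$
\begin{aligned}
\operatorname{Re}(\bar F\cdot D^2F)={}&\operatorname{Ric}(E,E)+\operatorname{Ric}(B,B)+8|E\times B|^2\\
&-4\pi E\cdot\nabla\sigma+8\pi B\cdot\operatorname{curl}J-8\pi\sigma|B|^2-48\pi J\cdot(E\times B).
\end{aligned}\tag{20}
$$
As in the vacuum theorems [14,15], all terms quartic in the fields are non-negative. Since $|E\times B|\le\tfrac12|F|^2$, (18) applies with
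$$
q=4\pi\mu\left\{(1+2\beta)/\ell+(2+6\beta+2\beta^2)|F|\right\}.
$$
Thus $[q]\le1.0001\,\epsilon\,(1.02/\ell+2.07[q])$, which yields
$$
\|F\|,\ \langle DF\rangle\le1.03\,a .\tag{21}
$$

We next bound the gravitomagnetic energy. From $\Delta U=4\pi\sigma-2|B|^2\le4\pi\mu$ we have the one-sided bound $U\ge-1.0001\epsilon$. Since $\operatorname{div}A=0$, (19) gives
$$
\|\nabla A\|_2^2=\|\operatorname{curl}A\|_2^2-\int\operatorname{Ric}(A,A)\,dV\le\|\operatorname{curl}A\|_2^2+[K]\,\|\nabla A\|_2^2 .
$$
As $\operatorname{curl}A=2e^{-2U}B$, it follows that $\|\nabla A\|_2\le2.001\|B\|_2$. Contracting (6) with $A$, integrating, and using (19) again,
$$
4\|B\|_2^2\le16\pi\beta\int\mu|A|\,dV\le16\pi\beta\,(M[\mu])^{1/2}\|\nabla A\|_2 .
$$
Hence
$$
\|B\|_2^2\le51\,\eta M .\tag{22}
$$

By (17), (21), (22) and $M\le\ell$, we have $\langle B\rangle^2\le\tfrac15(53\,\epsilon\eta)^{2/3}\le3\eta$. We may now apply (18) to $U$, with $q=4\pi\mu+2|B|^2$, to obtain
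$$
\|U\|,\ \langle E\rangle\le1.01\,\epsilon .\tag{23}
$$
In particular, $e^{\pm2U}\le1.0003$.

Equation (6) reads
$$
\Delta A=\operatorname{Ric}(A)-4E\times\operatorname{curl}A+16\pi e^{-2U}J .
$$
Using $|\operatorname{curl}A|\le\sqrt2\,|\nabla A|$, we can apply (18) with a function $q$ for which
$$
[q]\le\big(2.001\,\eta+4\sqrt2\times1.01\,\epsilon\big)[q]+4.002\,\beta\epsilon .
$$
Therefore
$$
\|A\|,\ \langle\nabla A\rangle\le4.01\,\beta\epsilon,\qquad \langle B\rangle\le2.9\,\beta\epsilon .\tag{24}
$$
Since $|\nabla F|\le|DF|+2|B||F|$ and $|\operatorname{Ric}|\le2|F|^2+K$, these bounds give
$$
\langle F\rangle\le1.02\,\epsilon,\qquad\langle\nabla F\rangle\le1.04\,a,\qquad[\operatorname{Ric}]\le4.1\,\eta .\tag{25}
$$
Differentiating (5), we also have
$$
[\nabla\operatorname{Ric}]\le4\langle F\rangle\langle\nabla F\rangle+2.001\,\beta^2a\le6.25\,\beta^2a .\tag{26}
$$

Finally, (4) implies
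$$
\begin{aligned}
\Delta E&=-4\pi\nabla\sigma+\operatorname{Ric}(E)+2\nabla|B|^2,\\
\Delta B&=8\pi\operatorname{curl}J+\operatorname{Ric}(B)+Q,
\end{aligned}\tag{27}
$$
where $Q=-2\nabla(E\cdot B)-2\operatorname{curl}(E\times B)$ satisfies $|Q|\le5\,(|\nabla E||B|+|E||\nabla B|)$. Applying (18) to $B$ gives
$$
[q]\le2.001\,\beta a+15.1\,\beta\epsilon a+(2.001\,\eta+5.05\,\epsilon)[q],
$$
so that
$$
\|B\|,\ \langle\nabla B\rangle\le2.01\,\beta a,\qquad[Q]\le25.3\,\beta\epsilon a .\tag{28}
$$

### C. The geometry of space

For a unit vector $e\in\mathbb R^3$, let $\alpha$ and $H$ be the gradient and Hessian of the harmonic function $e_ix^i$. Then $\Delta\alpha=\operatorname{Ric}(\alpha)$, so $\Delta|\alpha|\ge-K|\alpha|$. As $|\alpha|\to1$ at infinity, we obtain $\|\alpha\|\le1+[K]\|\alpha\|$, and hence $\|\alpha\|\le1.001$.

Now integrate Bochner's formula $\tfrac12\Delta|\alpha|^2=|H|^2+\operatorname{Ric}(\alpha,\alpha)$. The flux at infinity vanishes because $H=O(|y|^{-3+\kappa})$. Thus
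$$
\|H\|_2^2\le\int K|\alpha|^2\,dV\le26\,\beta^2M .\tag{29}
$$

For a pointwise bound we use the commutation formula
$$
\Delta H_{ij}=R_{ik}H_{kj}+R_{jk}H_{ki}-2R_{ikjl}H_{kl}+(\nabla_iR_{jk}+\nabla_jR_{ik}-\nabla_kR_{ij})\alpha_k ,
$$
written in an orthonormal frame with $R_{ij}=R_{ikjk}$. In three dimensions the Riemann tensor is determined by the Ricci tensor. The undifferentiated curvature terms then contribute $\operatorname{Ric}\cdot(6H^2-|H|^2h)$ to $H\cdot\Delta H$.

A trace-free symmetric $3\times3$ matrix obeys $\operatorname{tr}H^4=\tfrac12|H|^4$, so $\big|6H^2-|H|^2h\big|=3|H|^2$. Hence (18) holds with $q=3|\operatorname{Ric}||H|+3|\nabla\operatorname{Ric}||\alpha|$. By (25) and (26),
$$
\|H\|\le19\,\beta^2a .\tag{30}
$$
Equations (17), (29) and (30) give $\langle H\rangle^2\le\tfrac15(494\,\beta^4\epsilon)^{2/3}\le16\beta^4$.

Let $\alpha^i$ and $H^i$ correspond to $x^i$, and consider the matrix-valued function $k^{ij}=\alpha^i\cdot\alpha^j-\delta^{ij}$. It vanishes at infinity and satisfies
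$$
\Delta k^{ij}=2H^i\cdot H^j+2\operatorname{Ric}(\alpha^i,\alpha^j).
$$
So (18) applies with $q=2\sum_i|H^i|^2+2.006|\operatorname{Ric}|$, and
$$
\|k\|\le[q]\le96\beta^4+8.23\,\eta\le2\times10^{-6}.
$$
The map $x:\Sigma\to\mathbb R^3$ is therefore a local diffeomorphism. It is proper, hence a covering, and hence a diffeomorphism. In this chart $h^{ij}=\delta^{ij}+k^{ij}$.

The estimate can now be sharpened. The identity
$$
2H^i(\alpha^j,\alpha^l)=\alpha^l\cdot\nabla k^{ij}+\alpha^j\cdot\nabla k^{il}-\alpha^i\cdot\nabla k^{jl}
$$
shows that $\sum_i|H^i|^2\le2.3\,|\nabla k|^2$. Since $\langle\nabla k\rangle\le[q]$, we have $[q]\le4.6[q]^2+8.23\,\eta$. We already know that $[q]\le2\times10^{-6}$, so
$$
\|k\|,\ \langle\nabla k\rangle\le8.3\,\eta,\qquad\langle H\rangle\le13\,\eta .\tag{31}
$$
Together with (23) and (24), this proves (11).

### D. The Coulomb and Biot–Savart laws

By (31), $r$ differs from $|x-x'|$ by a fraction at most $4.2\eta$, and $dV$ differs from $d^3x'$ by a fraction at most $12.5\eta$. Replacing $h^{ij}$ by $\delta^{ij}$ costs a further $8.3\eta$. The error in (16) is at most $2\delta[q]$. Adding these errors and using (8) and (9), we find
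$$
\begin{aligned}
|\mathcal G(4\pi\sigma)+\Phi|&\le31\,\eta\epsilon,\\
|\mathcal G(4\pi\,\alpha\cdot\nabla\sigma)+e\cdot\partial\Phi|&\le31\,\eta a,\\
|\mathcal G(8\pi\,\alpha\cdot\operatorname{curl}J)+\tfrac12e\cdot(\partial\times\mathcal A)|&\le62\,\eta\beta a .
\end{aligned}\tag{32}
$$
For the last line we used the exact relation $\alpha\cdot\operatorname{curl}J\,dV=e\cdot(\partial\times J)\,d^3x$.

Since $U=-\mathcal G(4\pi\sigma)+2\mathcal G|B|^2$ and $2\langle B\rangle^2\le17\,\eta\epsilon$, the first bound in (12) follows.

For any vector field $V$,
$$
\Delta(\alpha\cdot V)=\alpha\cdot\Delta V+2H\cdot\nabla V+\operatorname{Ric}(\alpha,V).
$$
Inserting (27) and inverting the Laplacian gives
$$
\alpha\cdot E=\mathcal G(4\pi\,\alpha\cdot\nabla\sigma)-\mathcal GZ_E,\qquad 
\alpha\cdot B=-\mathcal G(8\pi\,\alpha\cdot\operatorname{curl}J)-\mathcal GZ_B ,
$$
with remainders that satisfy
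$$
\begin{aligned}
[Z_E]&\le2\|\alpha\|\|E\|[\operatorname{Ric}]+2\langle H\rangle\langle\nabla E\rangle+4\|\alpha\|\langle B\rangle\langle\nabla B\rangle\le59\,\eta a,\\
[Z_B]&\le2\|\alpha\|\|B\|[\operatorname{Ric}]+2\langle H\rangle\langle\nabla B\rangle+\|\alpha\|[Q]\le69\,\eta\beta a+25.4\,\beta\epsilon a .
\end{aligned}
$$
Now $\alpha\cdot V=e_iV^i$, the unit vector $e$ is arbitrary, and $\eta\le10^{-4}\epsilon$. With (32), this proves the rest of (12).

In harmonic coordinates, (7) becomes
$$
e^{4U}\frac{d^2x^i}{d\lambda^2}=(1+v^2)E^i+2(\boldsymbol v\times B)^i+H^i(\boldsymbol v,\boldsymbol v).
$$
For $v\le\beta$, substituting (12) in the first two terms introduces errors of at most $101\,\eta a$ and $61\,\eta a$. Replacing the cross product by the Euclidean one costs less than $\eta a$, by (28) and (31). The last term is at most $19\beta^4a$, by (30). Since $\eta\le\beta^4$, the sum is below $200\beta^4a$. This proves (13) and completes the proof of the theorem.

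## VI. Consequences for galaxies

### A. Orders of magnitude

The depth $\epsilon$ can be bounded using only the mass, peak density and column density. Let $P=\|\mu\|^{1/3}M^{2/3}$, and suppose that $P$, $NM$ and $\beta^2$ are at most $10^{-4}$. Equations (14) and (15) hold without any smallness of $\epsilon$. The supremum $\epsilon_*$ in (9) therefore obeys
$$
\epsilon_*\le2.42\,P\,(1+2\beta^2\epsilon_*+8\pi\beta^4NM)^{1/3},
$$
which forces $\epsilon_*\le2.5P$.

As an illustration, take an envelope with $M=2\times10^{11}M_\odot$, peak density $10\,M_\odot\,\mathrm{pc}^{-3}$, $N=10^5M_\odot\,\mathrm{pc}^{-2}$ and $\ell=100\,\mathrm{pc}$. Take $\beta^2=10^{-5}$, corresponding to about $950\,\mathrm{km\,s^{-1}}$. Using $GM_\odot/c^2=4.8\times10^{-14}\,\mathrm{pc}$, we find
$$
M\approx10^{-2}\,\mathrm{pc},\qquad NM\approx5\times10^{-11},\qquad 2.5P\approx9\times10^{-6}.
$$
Thus (10) holds with $\epsilon=10^{-5}$. Then $\eta=10^{-10}$ and $a\approx3\times10^{-7}\,\mathrm{m\,s^{-2}}$, and the right-hand side of (13) is about $6\times10^{-15}\,\mathrm{m\,s^{-2}}$. The accelerations attributed to dark matter are of order $10^{-10}\,\mathrm{m\,s^{-2}}$.

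### B. Rotation curves and vertical support

Define
$$
\Gamma(x)=\int\frac{\mu(x')}{|x-x'|^2}\,d^3x' ,
$$
which is the Newtonian pull of the envelope with directions ignored. Then $|\partial\Phi|\le\Gamma$ and $|\partial\times\mathcal A|\le4.001\,\beta\Gamma$. By (13), every orbit with $v\le\beta$ satisfies
$$
\left|e^{4U}\frac{d^2x}{d\lambda^2}+\partial\Phi\right|\le\Xi:=5.01\,\beta^2\Gamma+200\,\beta^4a .\tag{33}
$$
In particular, consider an orbit of constant $R$ and $z$ in the cylindrical coordinates associated with $x$. Let $v_c$ be the Euclidean length of $\boldsymbol v$, which equals $v$ to within a fraction $5\eta$. The radial and vertical components of (33) give
$$
\left|\frac{v_c^2}{R}-\frac{\partial\Phi}{\partial R}\right|\le\Xi,\qquad\left|\frac{\partial\Phi}{\partial z}\right|\le\Xi .\tag{34}
$$

These are the two order-of-magnitude conclusions of [6], now as inequalities in the exact theory. The first says that the rotation curve is Newtonian to within $\Xi$. The second says that all relativistic effects together can balance a vertical Newtonian force of at most $\Xi$. In the example above, $\Xi\approx5\times10^{-5}\,\Gamma+6\times10^{-15}\,\mathrm{m\,s^{-2}}$.

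### C. Homogeneous solutions

The last bound in (12) limits any part of the gravitomagnetic field that is not generated by the matter current. In the example it is at most $2\times10^{-13}\,\mathrm{pc}^{-1}$. Affecting an orbit of $200\,\mathrm{km\,s^{-1}}$ at $10\,\mathrm{kpc}$ requires a field of order $v/R\approx7\times10^{-8}\,\mathrm{pc}^{-1}$.

Nor can the field contribute appreciably to the mass. Integrating the first of equations (4) and using (22), the Komar mass $M_{\rm K}$ satisfies
$$
0\le\int\sigma\,dV-M_{\rm K}=\frac{\|B\|_2^2}{2\pi}\le9\,\eta M .
$$

A local solution with a much larger dragging field, of the kind proposed in [9–11], therefore cannot be completed to a regular isolated galaxy satisfying (8)–(10). Asymptotic flatness is also hard to abandon. Reiris [24] proved that a metrically complete stationary vacuum end, diffeomorphic to $\mathbb R^3$ minus a ball and with Killing norm bounded away from zero, is necessarily asymptotically flat with Schwarzschild fall-off.

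## VII. Conclusions

We have shown that a stationary, isolated galaxy with a weak and slowly moving source has no gravitational field other than a weak one. The exact fields agree pointwise with those of linear gravitoelectromagnetism, with the explicit errors (12) and (13). The conclusions of [6] on rotation curves, vertical support and homogeneous solutions thus hold without linearisation, axisymmetry or the restriction to dust.

The theorem has definite limits. It concerns smooth, coarse-grained sources of compact support and an everywhere timelike Killing field. It does not cover central black holes, ergoregions, rotating bars, a cosmological background or the long-time many-body effects discussed in [12]. It bounds every solution in its class, but does not assert that one exists for a given matter model. Within that class, rotation curves can depart appreciably from the Newtonian prediction for the visible matter only if further matter is present.

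## References

[1] A. Deur, Phys. Lett. B **676**, 21 (2009).

[2] F. I. Cooperstock and S. Tieu, Int. J. Mod. Phys. A **22**, 2293 (2007).

[3] H. Balasin and D. Grumiller, Int. J. Mod. Phys. D **17**, 475 (2008).

[4] G. O. Ludwig, Eur. Phys. J. C **81**, 186 (2021).

[5] D. Astesiano and M. L. Ruggiero, Phys. Rev. D **106**, L121501 (2022).

[6] A. N. Lasenby, M. P. Hobson and W. E. V. Barker, arXiv:2303.06115.

[7] L. Ciotti, Astrophys. J. **936**, 180 (2022).

[8] K. Glampedakis and D. I. Jones, arXiv:2303.16679.

[9] M. Galoppo, F. Re and D. L. Wiltshire, Class. Quantum Grav. **42**, 135004 (2025).

[10] D. Astesiano and M. L. Ruggiero, Phys. Rev. D **111**, 104066 (2025).

[11] D. Astesiano, M. L. Ruggiero and F. Re, arXiv:2606.18868.

[12] M. Galoppo and G. Torrieri, arXiv:2605.13557.

[13] L. F. O. Costa and J. Natário, Phys. Rev. D **110**, 064056 (2024).

[14] M. T. Anderson, arXiv:gr-qc/0001091.

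[15] B.-L. Chen, arXiv:1606.00543, Theorem 5.3.

[16] U. Heilig, Commun. Math. Phys. **166**, 457 (1995).

[17] L. Andersson, R. Beig and B. G. Schmidt, arXiv:0811.0932.

[18] R. Beig and W. Simon, Gen. Relativ. Gravit. **12**, 1003 (1980).

[19] R. Bartnik, Commun. Pure Appl. Math. **39**, 661 (1986).

[20] R. Geroch, J. Math. Phys. **12**, 918 (1971); H. Stephani *et al.*, *Exact Solutions of Einstein's Field Equations*, 2nd ed. (Cambridge University Press, 2003), Ch. 18.

[21] G. Carron, arXiv:1612.03027.

[22] D. Impera, M. Rimoldi and G. Veronelli, arXiv:2402.16812.

[23] Z. Perjés, J. Math. Phys. **11**, 3383 (1970).

[24] M. Reiris, arXiv:1002.1172 and arXiv:1310.0339.
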